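# Chaotic Scattering with Arbitrary Resonances: Level Statistics and a Sharp Criterion for Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances embedded in a chaotic medium change the correlations between its levels. For a GOE or GUE coupled to any number of resonances with arbitrary energies and couplings, we determine the local statistics in the bulk to all orders. We prove that they have Wigner–Dyson form if and only if the norm of the mean-field Green function is negligible compared with the level density.

## I. Introduction and Motivation

Waves in chaotic and disordered media usually show the spectral fluctuations of random matrix theory (RMT). Such media often contain components that store the wave for a long time. Examples are Mie scatterers in a powder, resonators attached to a cavity, and doorway states in nuclei. These components add to the level density, and one may ask whether they also change its fluctuations.

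Our starting point is the work of Elattari, Kagalovsky and Weidenmüller [1], which was prompted by the slow transport of light among Mie scatterers [2]. They coupled the Gaussian unitary ensemble (GUE) to a fixed number $m$ of identical resonances of width $\Gamma$, and obtained the level density and the two-point function by supersymmetry. For $\Gamma$ large compared with the local level spacing, they found the GUE two-point function with a rescaled spacing.

The same authors later treated transport through many slices [3]. Exact results exist for one doorway state [4] and for Gaussian borderings of the GUE [5]. Correlations between spectra before and after a finite-rank perturbation were found in ref. [6], including the two-point function for the orthogonal ensemble (GOE). For a fixed number of channels, Brouwer [7] related the reaction matrix to the matrix Cauchy distribution; see ref. [8] for the unitary case. Wigner–Dyson statistics have been proved for deformed Gaussian matrices [9,10] and, recently, for many further ensembles [11,12]. These theorems do not describe a matrix with an arbitrary nonrandom block, for which universality can fail.

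In this paper we treat the GOE and the GUE with arbitrary resonances, whose number may grow with the dimension. First, we show that the entire local level process is that of an explicit Cauchy matrix model, which depends only on the mean-field Green function. Second, we compute the short-distance repulsion of $n$ levels for every $n$. Third, we obtain a necessary and sufficient condition for Wigner–Dyson statistics. This condition proves the rescaling law of ref. [1] for all correlation orders and both symmetries. It also shows that large widths do not imply that law for general resonances. We are not aware of earlier versions of these three results.

Section II defines the model. Section III proves the reduction to the Cauchy model, and section IV derives its consequences.

## II. The model

A qualitative argument suggests the relevant parameters. Chaotic eigenfunctions resemble independent Gaussian vectors, with covariance given by the imaginary part of the mean Green function. If many directions share this covariance, such vectors are nearly orthonormal. If a few resonant directions carry a finite fraction of it, they are not, and restoring orthonormality should displace the levels. We therefore expect the spectrum of the covariance to matter, in addition to its trace.

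Let $H$ be an $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with ensemble average
$$\langle H_{ab}H_{cd}\rangle=(\delta_{ad}\delta_{bc}+\delta_{\beta1}\delta_{ac}\delta_{bd})/N .$$
The Hamiltonian and its mean-field counterpart are
$$\mathbf H=\begin{pmatrix}H&V\\V^\dagger&D\end{pmatrix},\qquad \mathbf H_{\rm eff}=\begin{pmatrix}-g&V\\V^\dagger&D\end{pmatrix}.\tag{1}$$
The $N\times m$ matrix $V$ and the self-adjoint matrix $D$ are nonrandom, and real if $\beta=1$. We allow $m$, $V$, $D$ and the reference energy $E$ to depend on $N$, with no bounds on their size.

Our only assumption is that $E$ lies in the bulk. By this we mean that, for a fixed complex number $g$ with $\gamma=\operatorname{Im}g>0$,
$$\mathbf M=(\mathbf H_{\rm eff}-E)^{-1}\ \text{ exists, and }\ \frac1N\sum_{i\le N}\mathbf M_{ii}\to g\quad(N\to\infty).\tag{2}$$
This is the saddle-point equation of ref. [1] for general $V$ and $D$. The inverse exists unless $D$ has an uncoupled eigenstate exactly at $E$. If $\operatorname{rank}V=o(N)$ and $E\in(-2,2)$ is fixed, the limit holds with $g=-E/2+i\sqrt{1-E^2/4}$. Indeed, the upper block of $\mathbf M$ then equals $g$ on $\ker V^\dagger$ and has norm at most $1/\gamma$.

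For matrices, Re and Im denote the self-adjoint parts. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We define the density $\rho$, the spacing $d$, and self-adjoint matrices $Y,L$ by
$$\rho=\frac1d=\frac1\pi\operatorname{tr}\operatorname{Im}\mathbf M,\qquad d\,\mathbf M=Y+i\pi L.\tag{3}$$
Thus $L\ge0$ and $\operatorname{tr}L=1$. The eigenvalues of $\mathbf H$ are written as $E+x_jd$.

A *Cauchy matrix* is $\mathcal C=i(1+U)(1-U)^{-1}$, with $U$ from the circular ensemble of index $\beta$. The levels $x_j^*$ of the *Cauchy model* are the reciprocals of the nonzero eigenvalues of
$$R=Y+\pi L^{1/2}\,\mathcal C\,L^{1/2}.\tag{4}$$

## III. Resolvent Formalism

We write Sine$_\beta$ for the Wigner–Dyson point process of unit density, and use its standard properties [13]. It is the local limit of the Gaussian and circular ensembles, together with its correlation functions, which determine it. It is stationary and simple, its counts have exponential moments, and its number variance grows logarithmically.

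We also use the following case of Theorem 2.2 of Landon, Sosoe and Yau [10], including their remark on $\beta=2$.

> Let $W$ be nonrandom with $\|W\|\le N^C$. Suppose that $N^{-1}\operatorname{Im}\operatorname{tr}(W-\zeta)^{-1}$ lies between two positive constants for $|\operatorname{Re}\zeta|\le N^{-1/8}$ and $N^{-3/4}\le\operatorname{Im}\zeta\le10$. Let $t=N^{-1/2}$. Then the correlation functions of $W+\sqrt t\,H$ at zero, rescaled with the free-convolution density, converge weakly to those of Sine$_\beta$.

Constants $C,c$ never depend on $N$. It suffices to prove each limit along a further subsequence of any subsequence, so we pass to subsequences freely.

*Elimination of the resonances.* We may assume that $E$ is not an eigenvalue of $D$. At fixed $N$, all averages in Result 1 below are continuous in $D$, so a sufficiently small shift of $D$ is harmless. Put
$$A=E+V(D-E)^{-1}V^\dagger,\qquad M=-(A+g)^{-1},$$
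$$G(\zeta)=(H-A-\zeta)^{-1},\qquad J=\begin{pmatrix}1\\-(D-E)^{-1}V^\dagger\end{pmatrix}.$$
By the invariance of $H$, we take $A=\operatorname{diag}(a_i)$. Schur's formula gives $(\mathbf H-E)^{-1}=JG(0)J^\dagger+0\oplus(D-E)^{-1}$. The same expression with $M$ in place of $G(0)$ gives $\mathbf M$. With $\zeta=\pi z/(N\gamma)$, define
$$K(z)=(\operatorname{Im}M)^{-1/2}[G(\zeta)-\operatorname{Re}M](\operatorname{Im}M)^{-1/2},\qquad X(z)=\pi\Theta K(z)\Theta^\dagger,\tag{5}$$
where $\Theta=J(\operatorname{Im}M)^{1/2}/\sqrt{\pi\rho}$. Then $\Theta\Theta^\dagger=L$ and
$$d(\mathbf H-E)^{-1}=Y+X(0).\tag{6}$$
We must show that $K(0)$ can be replaced by a Cauchy matrix.

*The spectrum of $H-A$.* Along a subsequence, the empirical measure of the $a_i$ converges vaguely to a measure $\nu$. Hence
$$\Phi_N(\omega)=-\frac1N\sum_i\frac1{a_i+\omega}\ \to\ \Phi(\omega)=-\int\frac{d\nu(a)}{a+\omega}$$
locally uniformly in the upper half-plane. Equation (2) says that $\Phi(g)=g$. Its imaginary part gives $\int|a+g|^{-2}d\nu=1$, so $\nu\ne0$ and $\operatorname{Re}\Phi'(g)<1$.

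The Pastur equation $g(\zeta)=\Phi(\zeta+g(\zeta))$ has its usual solution for $\operatorname{Im}\zeta>0$. The implicit function theorem gives a solution near $\zeta=0$ with $g(0)=g$. By the Schwarz lemma, solutions in the upper half-plane are unique when $\operatorname{Im}\zeta\ge0$. Thus $g(\zeta)$ is continuous, with positive imaginary part, on a rectangle $\mathcal D=\{|\operatorname{Re}\zeta|\le c,\ 0\le\operatorname{Im}\zeta\le20\}$.

We need a local law that has no logarithmic loss and no bound on $A$. We obtain it by integration by parts, as in ref. [14]. Let $s=N^{-1}\operatorname{tr}G(\zeta)$, $\eta=\operatorname{Im}\zeta\ge1/N$, and
$$F=\chi(\zeta+s)\,[s-\Phi_N(\zeta+s)]=\frac{\chi(\zeta+s)}N\operatorname{tr}\big[(A+\zeta+s)^{-1}(H+s)G\big].$$
Here $\chi$ is smooth, with compact support in the upper half-plane.

In $\langle|F|^{2p}\rangle$, integrate by parts the explicit $H$ in one factor $F$. The derivative of $G$ cancels the term $sG$. For $\beta=1$ it leaves a remainder bounded by $CN^{-2}\|G\|_2^2$. A derivative of $s$ or $\bar s$ contributes at most $CN^{-3}\|G\|_2\|G^2\|_2$. Since $\|G\|_2^2=N\operatorname{Im}s/\eta$, we find
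$$\langle|F|^{2p}\rangle\le C\Big\langle\frac{|F|^{2p-1}}{N\eta}+\frac{|F|^{2p-2}}{(N\eta)^2}\Big\rangle .$$
Young's inequality gives $\langle|F|^{2p}\rangle\le C(N\eta)^{-2p}$.

Fix a small $\epsilon$. Choose $\chi(\zeta+s)=1$ whenever $\zeta\in\mathcal D$ and either $|s-g(\zeta)|\le2\epsilon$, or $\eta=20$ and $|s|\le1$. By compactness and uniqueness, at these points $|F|<c_\epsilon$ implies $|s-g(\zeta)|<\epsilon$ for large $N$.

Now lower $\eta$ from 20 in geometric steps with ratio close to one. Since $|\partial_\eta\log s|\le1/\eta$, an error below $\epsilon$ at one step implies an error below $2\epsilon$ at the next. The error therefore stays below $\epsilon$ unless $|F|\ge c_\epsilon$ at some step. Summing the probabilities gives, for every $p$,
$$\operatorname{Prob}\big(|s-g(\zeta)|>\epsilon\big)\le C_{\epsilon,p}(N\eta)^{-p},\qquad\zeta\in\mathcal D.\tag{7}$$

Let $\xi_j$ be the eigenvalues of $N\gamma(H-A)/\pi$, ordered by increasing modulus, and put
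$$\sigma(z)=\frac{s-\operatorname{Re}g}{\gamma}=\sigma_0+\frac1\pi\sum_j\frac1{\xi_j-z},\qquad\sigma_0=-\frac{\operatorname{Re}g}\gamma .$$
We need three properties.

(a) $\sigma(iy)\to i$ in probability, as $N\to\infty$ and then $y\to\infty$.

(b) For fixed $y>0$ and $\ell$, all moments of $\sigma(iy)$ and $\xi_\ell$ are bounded in $N$.

(c) The $\xi_j$ converge in law to Sine$_\beta$.

Property (a) follows from Eq. (7). So does the first part of (b), because $|\sigma(iy)-\sigma_0|\le(y'/y)|\sigma(iy')-\sigma_0|$ for $y'>y$. If $|\xi_\ell|>y$, then
$$\operatorname{Im}\sigma(i\theta y)\le\frac{\ell}{\pi\theta y}+2\theta\operatorname{Im}\sigma(iy).$$
For small fixed $\theta$, Eq. (7) shows that this has probability $O(y^{-p})$ as long as $y\le\gamma N$. Moreover $|\xi_\ell|\le CN(1+\|H\|)$, by Weyl's inequality and $\nu\ne0$. This proves (b).

For (c), replace every $a_i$ with $|a_i|>N^3$ by $N^3$. On the event $\|H\|\le3$, Schur's formula shows that $G(i)$ changes by $O(N^{-3})$ in norm. By the Hoffman–Wielandt inequality, the eigenvalues near zero move by $o(1/N)$.

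Next write $H-A=W+\sqrt t\,H''$ with $W=\sqrt{1-t}\,H'-A$, where $H',H''$ are independent copies of $H$. The matrix $A/\sqrt{1-t}$ has the same limit $\nu$. Equation (7), applied on a fine grid, shows that $s_W(\zeta)=N^{-1}\operatorname{tr}(W-\zeta)^{-1}$ equals $g(\zeta)+o(1)$ throughout the domain of the quoted theorem, with probability tending to one. The free-convolution density at zero is $\operatorname{Im}w/\pi$, where $w=s_W(tw)$. Rouché's theorem gives $w\to g$. Applying the quoted theorem conditionally on $W$ proves (c).

*The limiting reaction matrix.* Let $b_j$ be independent standard Gaussian vectors of dimension $r$, real for $\beta=1$ and complex for $\beta=2$. With independent Sine$_\beta$ points $\xi_j$, define
$$K_\infty(z)=\frac1\pi\lim_{u\to\infty}\sum_{|\xi_j|<u}\frac{b_jb_j^\dagger}{\xi_j-z}.\tag{8}$$
Scalar functions of this kind appear in ref. [15], and the case $z=0$, $\beta=2$ goes back to ref. [16]. Split $b_jb_j^\dagger$ into its mean and its fluctuation. The bound on the number variance then shows that the limit exists in probability, also at $z=0$, and that $K_\infty(iy)\to i$ in mean square as $y\to\infty$.

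For any sequence of point sets with properties (a) and (c), we claim that
$$\sigma_0+\frac1\pi\sum_j\frac{b_jb_j^\dagger}{\xi_j-z}\ \to\ K_\infty(z)\tag{9}$$
in law, jointly at finitely many points of the positive imaginary axis. Given the $\xi_j$, the left side at $z=iy$ has mean $\sigma(iy)$, and its entries have variance at most $C\operatorname{Im}\sigma(iy)/y$. It is therefore close to $i$ for large $y$. In the difference of its values at $z$ and $iy$, the terms with $|\xi_j|<u$ converge by (c). The remaining terms have conditional mean norm at most $C_{z,y}\operatorname{Im}\sigma(iu)/u$. The same estimates hold for $K_\infty$. Taking $u$ and then $y$ to infinity proves the claim.

Write $\mathcal S[k]=(k-i)(k+i)^{-1}$. The property of $K_\infty$ that we need is
$$O\,\mathcal S[K_\infty(\cdot)]\,O'\ \overset{\rm law}{=}\ \mathcal S[K_\infty(\cdot)]\tag{10}$$
for unitary $O,O'$, with $O'=O^T$ if $\beta=1$. The idea of deriving it from the circular ensemble is Brouwer's [7]. Take $U$ and $\mathcal C$ of dimension $n$, and put $\tau=\pi z/n$ and $w=(1+i\tau)/(1-i\tau)$. Then
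$$i\,\frac{1+wU}{1-wU}=\tau+\frac{1+\tau^2}{\mathcal C^{-1}-\tau}.\tag{11}$$
The eigenvalues of $n\,\mathcal C^{-1}/\pi$ satisfy (c). The normalized trace of Eq. (11) is $i+(2i/n)\sum_{l\ge1}w^l\operatorname{tr}U^l$. Its terms are uncorrelated, and $\langle|\operatorname{tr}U^l|^2\rangle\le2l$ [13]. The variance at $z=iy$ is thus $O(y^{-2})$ for $n\ge y$, which gives (a).

The eigenvectors of $U$ are Haar distributed and independent of the eigenvalues. Their first $r$ components can be written as $(\sum_lb_lb_l^\dagger)^{-1/2}b_j$, and $n^{-1}\sum_lb_lb_l^\dagger\to1$. By Eq. (9), the upper $r\times r$ block $k_n$ of Eq. (11) converges to $K_\infty$. Schur's formula gives
$$\mathcal S[k_n]=wU_{11}+w^2U_{12}(1-wU_{22})^{-1}U_{21}.$$
The invariance of the ensemble under $U\to(O\oplus1)U(O'\oplus1)$ now proves Eq. (10). As $z\to0$, the matrix $\mathcal S[K_\infty]$ becomes unitary, and it is symmetric for $\beta=1$. Equation (10) then characterizes the circular ensemble. Hence $K_\infty(0)$ is a Cauchy matrix.

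*Finite blocks of $K$.* Finite blocks of the Green function are also used in ref. [12], to prove convergence to Sine$_1$ for random graphs. Here we need estimates that are uniform in the unbounded numbers $a_i$.

Let $I$ be a set of $r$ indices, which may depend on $N$. Let $G^{(I)}$ be the resolvent with these indices removed, and let $h$ be the block of $H$ joining $I$ to its complement. Define
$$k=\gamma^{-1}\big(h^\dagger G^{(I)}h-\operatorname{Re}g+\zeta-H_{II}\big).$$
The minor has the same limit $\nu$, so it obeys (a)–(c). It is independent of $h$, and $H_{II}\to0$. Equation (9) gives $k\to K_\infty$ in law.

Let $\alpha$ be the diagonal matrix with entries $\arg(a_i+g)$, $i\in I$. Then
$$\gamma G_{II}=-(\cot\alpha+k)^{-1},\qquad\gamma M_{II}=-\cos\alpha\sin\alpha+i\sin^2\alpha .$$
Substitution in Eq. (5) yields
$$K_{II}=(\cos\alpha\;k-\sin\alpha)(\sin\alpha\;k+\cos\alpha)^{-1},\qquad\mathcal S[K_{II}]=e^{-i\alpha}\mathcal S[k]e^{-i\alpha}.\tag{12}$$
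The angles range over a compact set. By Eq. (10), $K_{II}\to K_\infty$ in law, whatever the values of the $a_i$.

To control moments, take any vector $e$ and put $u=(\sin\alpha\,k+\cos\alpha)e$. Then $\operatorname{Im}(u^\dagger K_{II}u)=\operatorname{Im}(e^\dagger ke)$ and $|K_{II}u|\le(1+\|k\|)|e|$. It follows that
$$\|K_{II}\|\le(1+\|k\|)^2\,\|(\operatorname{Im}k)^{-1}\|.$$
At fixed $z=iy$, the moments of $\|k\|$ are bounded, by (b) and the conditional variance estimate above. In terms of the points of the minor, we also have
$$\operatorname{Im}k\ge\frac{y}{\pi(\xi_\ell^2+y^2)}\sum_{j\le\ell}b_jb_j^\dagger .$$
Any given inverse moment of this Wishart matrix is finite when $\ell$ is large enough. By (b), all moments of $K_{II}$ are bounded.

From now on, $K_\infty$ has dimension $N$. Let $\Pi$ be a product of $q$ entries of matrices $\operatorname{Re}K(iy)$ or $\operatorname{Im}K(iy)$, at fixed values of $y$. Let $\Pi_\infty$ be the same product for $K_\infty$. Since $I$ was arbitrary, we have proved
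$$\max|\langle\Pi\rangle|\le C,\qquad\max|\langle\Pi\rangle-\langle\Pi_\infty\rangle|\to0,\tag{13}$$
where the maxima run over all choices of indices.

*From blocks to traces.* By a *monomial* we mean a product of traces $\operatorname{tr}(K_1B_1K_2B_2\cdots)$. Each $K_a$ is one of the matrices allowed in $\Pi$, and each $B_a$ is nonrandom with bounded trace norm. Let there be $q$ factors $K_a$ in total.

Conjugation by a diagonal matrix of signs preserves the laws of $K$ and $K_\infty$. Thus $\langle\Pi\rangle$ and $\langle\Pi_\infty\rangle$ vanish unless the $2q$ indices coincide in pairs. For a given pairing, the sum of the absolute values of the coefficients factorizes into cycles. A cycle of length one contributes $\sum_i|B_{ii}|\le\|B\|_1$. A longer cycle contributes at most the product of its Hilbert–Schmidt norms. Therefore
$$|\langle\text{monomial}\rangle|\le(2q-1)!!\;\max|\langle\Pi\rangle|\,\prod_a\|B_a\|_1 .\tag{14}$$
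The same argument applies to the difference of the two averages. By Eq. (13), monomials in $K$ and in $K_\infty$ have bounded averages that agree asymptotically, uniformly in the $B_a$.

*Linear statistics.* Replace $K$ by $K_\infty$ in Eq. (5). Then $X(0)=\sum_jv_jv_j^\dagger/\xi_j$, where the $v_j=\Theta b_j$ are independent Gaussian vectors of covariance $L$. They have the same law as $L^{1/2}b_j$ in dimension $N+m$. Hence $Y+X(0)$ has the law of Eq. (4).

For either model, $X(z)$ is a self-adjoint constant plus a sum $\sum_jv_jv_j^\dagger/(\xi_j-z)$. Put $X=X(0)$ and
$$T=\operatorname{tr}\operatorname{Im}X(i)=\sum_j\frac{|v_j|^2}{1+\xi_j^2}.$$
This is a monomial, so its moments are bounded.

For real $\varphi\in C_c^\infty(\mathbb R)$, let $f(u)=\varphi(1/u)$ and $f(0)=0$. The sum of $\varphi$ over the levels is $\operatorname{tr}f(Y)+\Lambda(X)$, where $\Lambda(X)=\operatorname{tr}[f(Y+X)-f(Y)]$. The first term is the same for both models. A Lipschitz function of a self-adjoint matrix is Lipschitz in the Hilbert–Schmidt norm, with the same constant. Applying this to $f'$ gives
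$$|\Lambda(X+Z)-\Lambda(X)-\operatorname{tr}f'(Y)Z|\le\|f''\|_\infty(\|X\|_2+\|Z\|_2)\|Z\|_2.\tag{15}$$

We first replace $X$ by $X'=\operatorname{Re}X(i\delta)-\operatorname{Re}X(iy)$. The spectral sums give
$$\|X-\operatorname{Re}X(i\delta)\|_1\le\delta(1+\xi_1^{-2})T,\qquad\|X'\|_1\le C_{\delta,y}T.\tag{16}$$
By (c), $\xi_1^{-2}$ is bounded in probability. So is $\|X\|_2$, by Eq. (16) with $\delta=1$ and Eq. (14). Since $K_\infty(iy)\to i$ in mean square, Eqs. (13) and (14) show that $\|\operatorname{Re}X(iy)\|_2$ and $\operatorname{tr}f'(Y)\operatorname{Re}X(iy)$ are small in mean square for large $y$. By Eq. (15), $\Lambda(X)-\Lambda(X')\to0$ in probability, as $N\to\infty$ and then $\delta\to0$, $y\to\infty$.

The function $f'$ and its derivatives are integrable. Thus $f'(u)=\int\psi(t)e^{itu}dt$ with $\psi$ integrable, and
$$\Lambda(X')=\int_0^1d\theta\int dt\,\psi(t)\operatorname{tr}\big[e^{it(Y+\theta X')}X'\big].$$
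Restrict $t$ to a bounded interval and truncate the Dyson series in $X'$. By Eq. (16), the error can be made arbitrarily small on any event $T\le T_0$, uniformly in $N$ and $Y$. Call the real part of the truncated expression $P$. It is a finite sum of integrals of monomials, with matrices $B=\pi\Theta^\dagger e^{itY}\Theta$ of trace norm at most $\pi$. It satisfies $|P|\le C(1+T)^q$ for some $q$.

Take subsequential limits of the law of $(T,P)$ in both models. Their joint moments agree. In the Cauchy model, the Gaussian integration gives
$$\langle e^{T/4}\rangle\le\Big\langle\exp\Big(\tfrac12\sum_j(1+\xi_j^2)^{-1}\Big)\Big\rangle<\infty .$$
Finiteness follows from Jensen's inequality, stationarity, and the exponential moments of the counts. The limiting laws of $T$ therefore agree. For each $n$, the signed measure $\langle P^n;\,T\in dt\rangle$ has an exponential moment, so it too is determined by its moments. Given $T$, the variable $P$ is bounded, and its conditional moments determine its conditional law. The two limiting laws of $(T,P)$ thus coincide. The same argument applies to several test functions at once.

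It remains to bound the moments of $\Lambda(X)$. Remove from $X$ the terms with $|\xi_j|<1$. By interlacing, this changes $\Lambda$ by at most $\int|f'|$ times the number of such terms, which has bounded moments by (b). The remaining matrix differs from $\operatorname{Re}X(i)$ by at most $T$ in trace norm. Equations (14) and (15) bound all moments of its contribution. We have proved the following.

**Result 1.** *Assume Eq. (2), and let $\varphi_1,\dots,\varphi_n\in C_c^\infty(\mathbb R)$. Consider the random vectors*
$$\Big(\sum_j\varphi_a(x_j)\Big)_{a\le n}\quad\text{and}\quad\Big(\sum_j\varphi_a(x_j^*)\Big)_{a\le n}.$$
*The difference between the averages of any bounded Lipschitz function of these vectors tends to zero as $N\to\infty$. So does the difference between corresponding joint cumulants of any order.*

## IV. Results

*Density and two-point function.* We begin with the two quantities studied in ref. [1]. For $\operatorname{Im}z>0$ we have $\sum_j(x_j^*-z)^{-1}=\operatorname{tr}R(1-zR)^{-1}$. After the substitution $U\to wU$, this is bounded and holomorphic for $|w|<1$. The overall phase of $U$ is uniform, so the average equals the value at $w=0$, where $R=d\mathbf M$. For both symmetries,
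$$\Big\langle\sum_j\frac1{x_j^*-z}\Big\rangle=d\operatorname{tr}(\mathbf H_{\rm eff}-E-zd)^{-1}.\tag{17}$$
The mean density thus contains one Lorentzian for each eigenvalue of $\mathbf H_{\rm eff}$, even on the scale of the level spacing.

Put $Q(x)=\pi xL^{1/2}(1-xY)^{-1}L^{1/2}$ and $S(x)=(1+iQ)(1-iQ)^{-1}$. Then
$$\det(1-U)\det(1-xR)=\det(1-xd\mathbf M)\det(1-US(x)).$$
Since $Q'\ge0$, the eigenphases of $US(x)$ are nondecreasing in $x$. By the Fourier series of the sawtooth function, the number of levels in $(x,y)$ is a nonrandom term plus
$$\frac1\pi\operatorname{Im}\sum_{l\ge1}\frac{\operatorname{tr}(US(y))^l-\operatorname{tr}(US(x))^l}{l}.$$

For $\beta=2$ we compute its variance $\Sigma^2(x,y)$ with characters, as in ref. [17]. Let $n=N+m$, and let $\chi_{ab}$ be the character of the hook partition $(a+1,1^b)$, with $b<n$ and $l=a+b+1$. We use the identities [18]
$$\operatorname{tr}U^l=\sum_{a+b+1=l}(-1)^b\chi_{ab}(U),\qquad\chi_{ab}(1)=\frac{(n+a)!}{(n-b-1)!\,a!\,b!\,l},$$
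$$(u+v)\sum_{a,b}\chi_{ab}(\Omega)u^av^b=\frac{\det(1+v\Omega)}{\det(1-u\Omega)}-1 .$$
With $\Omega=S(x)^{-1}S(y)$, Schur orthogonality gives
$$\Sigma^2(x,y)=\frac1{\pi^2}\sum_{a,b}\frac{\operatorname{Re}[\chi_{ab}(1)-\chi_{ab}(\Omega)]}{l^2\chi_{ab}(1)}.$$
Moreover,
$$\frac1{l^2\chi_{ab}(1)}=\int_0^1du\int_0^\infty dv\,\frac{u^av^b}{u+v}\Big(\frac{1-u}{1+v}\Big)^n .$$
To check this, multiply by $l$ and integrate $u\partial_u+v\partial_v$ by parts, which leaves two beta integrals. The series over $a,b$ converges absolutely. Summing it and substituting $p=u/(1-u)$, $q=v/(1+v)$, we obtain
$$\Sigma^2(x,y)=\frac1{\pi^2}\operatorname{Re}\int_0^\infty\!dp\int_0^1\!\frac{dq}{(p+q)^2}\left[1-\frac{\det(1+q(\Omega-1))}{\det(1-p(\Omega-1))}\right].\tag{18}$$
The connected density correlation is $-\frac12\partial_x\partial_y\Sigma^2$. By Result 1, Eqs. (17) and (18) extend the two main formulas of ref. [1] to arbitrary $m$, $V$ and $D$. Double integrals of this form are familiar from the parametric problem [6].

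*Level repulsion.* We return to both symmetries. Let $P_n(\epsilon)$ be the probability of at least $n$ levels with $|x_j|\le\epsilon$, and let $P_n^{\rm WD}(\epsilon)$ be its value for Sine$_\beta$. Write $e_n=n+\beta n(n-1)/2$, and let $\Delta$ be the Vandermonde determinant. The correlation functions of Sine$_\beta$ obey
$$\rho_n(\xi)\le c_n|\Delta(\xi)|^\beta,\qquad\rho_n(\xi)=c_n|\Delta(\xi)|^\beta\big(1+O(\max_a|\xi_a|)\big),\qquad c_n>0.\tag{19}$$
To see this, consider a circular ensemble of dimension $n'$. Its $n$-point function is proportional to $|\Delta(e^{i\theta})|^\beta\langle\prod_a|Z(\theta_a)|^\beta\rangle$, where $Z$ is the characteristic polynomial in dimension $n'-n$. By Hölder's inequality and rotation invariance, the last factor is largest at $\theta=0$. Bernstein's inequality bounds the $L^{n\beta}$ norm of $Z(\theta)-Z(0)$ by $n'|\theta|$ times that of $Z(0)$. Letting $n'\to\infty$ gives Eq. (19).

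Suppose that $\|Y\|$ is bounded. In the Cauchy model, the event in question says that the $n$th largest singular value of $Y+X$ is at least $1/\epsilon$. Let $X_n=\sum_{j\le n}v_jv_j^\dagger/\xi_j$. Then
$$\|X-X_n\|\le\|\operatorname{Re}X(i)\|_2+\frac T{|\xi_{n+1}|}+\sum_{j\le n}|v_j|^2 .$$
By Eq. (19), $\operatorname{Prob}(|\xi_{n+1}|\le\epsilon)=O(\epsilon^{e_{n+1}})$. The right side therefore has bounded moments of every order below $e_{n+1}$. For fixed $\theta>0$, it follows that $\|Y+X-X_n\|\le\theta/\epsilon$ outside an event of probability $o(\epsilon^{e_n})$, uniformly in $N$. By Weyl's inequality, it suffices to treat $X_n$ and let $\theta\to0$ at the end.

Let $\mathcal G=(v_a^\dagger v_b)_{a,b\le n}$. The $n$th singular value of $X_n$ is at least $1/\epsilon$ exactly when
$$-\epsilon\mathcal G\le\operatorname{diag}(\xi_1,\dots,\xi_n)\le\epsilon\mathcal G .$$
Summing the probability of this condition over all $n$-subsets of the points introduces an error $O(\epsilon^{e_{n+1}})$. Indeed, any other subset requires $n+1$ points in $|\xi|\le\epsilon\|\mathcal G\|$, and $\mathcal G$ has bounded moments. By Eq. (19), the probability equals
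$$\frac{c_n\epsilon^{e_n}}{n!}\Big\langle\int\mathbf 1(-\mathcal G\le\operatorname{diag}\xi\le\mathcal G)\,|\Delta(\xi)|^\beta d\xi\Big\rangle+O(\epsilon^{e_n+1}).$$
The law of $\mathcal G$ is invariant under conjugation. By Weyl's integration formula, the average is proportional to the mean volume of the set of self-adjoint matrices $\{Z:-\mathcal G\le Z\le\mathcal G\}$. The substitution $Z\to\mathcal G^{1/2}Z\mathcal G^{1/2}$ shows that this volume is proportional to $(\det\mathcal G)^{e_n/n}$. The same calculation with $\mathcal G=1$ gives $P_n^{\rm WD}$. Finally, Result 1 transfers the conclusion to $\mathbf H$, if we enclose the indicator of $[-\epsilon,\epsilon]$ between smooth functions.

**Result 2.** *Assume Eq. (2), and let $d\|\mathbf M\|$ be bounded. For every $n$,*
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}\left|\frac{P_n(\epsilon)}{P_n^{\rm WD}(\epsilon)}-\kappa_n\right|=0,\qquad\kappa_n=\Big\langle\big[\det(b_i^\dagger Lb_j)_{i,j\le n}\big]^{1+\beta(n-1)/2}\Big\rangle,\tag{20}$$
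*where the $b_i$ are independent standard Gaussian vectors.*

To evaluate $\kappa_2$, put $p_k=\operatorname{tr}L^k$ and $t_k=b_1^\dagger L^kb_1$. Then $\det\mathcal G=t_1\,b_2^\dagger L'b_2$, where $L'=L-Lb_1b_1^\dagger L/t_1$. Averaging its square over $b_2$ gives
$$(t_1-t_2)^2+\frac2\beta\,(p_2t_1^2-2t_1t_3+t_2^2).$$
For $\beta=2$ we use $\langle t_at_b\rangle=p_ap_b+p_{a+b}$. For $\beta=1$, the factor $(\det\mathcal G)^{-1/2}$ is the average of $1/(e^T\mathcal Ge)$ over unit vectors $e$ in the plane. Rotation invariance then gives $\kappa_2=\langle(\det\mathcal G)^2/t_1\rangle$. Hence
$$\kappa_2=\begin{cases}1-4p_3+3p_2^2,&\beta=2,\\[2pt]1-4p_3+3\langle t_2^2/t_1\rangle,&\beta=1.\end{cases}\tag{21}$$
The Cauchy–Schwarz inequality gives $p_2^2\le p_3$ and $t_2^2\le t_1t_3$. In both cases,
$$\kappa_2\le1-\operatorname{tr}L^3\le1-\|L\|^3.\tag{22}$$
At equal local density, resonances can therefore only make close pairs of levels rarer.

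*The criterion.* Suppose that $\|Y\|\to0$ and $\|L\|\to0$. The terms of $X$ with $|\xi_j|>u$ sum to
$$\sum_{|\xi_j|>u}\frac{v_jv_j^\dagger-L}{\xi_j}+L\sum_{|\xi_j|>u}\frac1{\xi_j}.\tag{23}$$
The first part has mean squared Hilbert–Schmidt norm at most $6/u$. The second tends to zero in probability as $u\to\infty$. Both estimates are uniform in $L$. For the finitely many other terms, $v_i^\dagger v_j\to\delta_{ij}$, since the variance is at most $2\operatorname{tr}L^2\le2\|L\|$. By Weyl's inequality, the eigenvalues of $Y+X$ away from zero converge to the numbers $1/\xi_j$. The levels thus converge to Sine$_\beta$.

Conversely, suppose that the $x_j$ converge to Sine$_\beta$. By Result 1, so do the $x_j^*$. If $\|Y\|$ diverged along a subsequence, a level would tend to zero in probability, because $\|X\|$ is bounded in probability. This is impossible, since Sine$_\beta$ has no point at a fixed position. Hence Result 2 applies and forces $\kappa_2\to1$. Equation (22) gives $\|L\|\to0$.

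If $\|Y\|$ did not tend to zero, then along a subsequence $Y$ would have unit eigenvectors $e$ with eigenvalues tending to some $y_0\ne0$. We have $\langle|v_j^\dagger e|^2\rangle\le\|L\|\to0$. Together with the estimate of Eq. (23), this gives $Xe\to0$ in probability. A level would then tend to the fixed position $1/y_0$, which is again impossible. By Eq. (3), we have proved the following.

**Result 3.** *Assume Eq. (2). The levels $x_j$ converge in law to the Wigner–Dyson process Sine$_\beta$ if and only if*
$$d\,\big\|(\mathbf H_{\rm eff}-E)^{-1}\big\|\to0 .\tag{24}$$

*Two examples.* The model of ref. [1] has $D=E_1$ and $V^\dagger V=\Gamma$. Take $m=o(N)$, bounded $\Gamma$, and fixed $E=E_1\in(-2,2)$. The nonzero eigenvalues of $\operatorname{Im}\mathbf M$ are $\gamma$, with multiplicity $N-m$, and $\gamma/\Gamma$, with multiplicity $m$. The norm $\|\mathbf M\|$ is of order $1/\Gamma$. Condition (24) becomes
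$$\Gamma/d\to\infty,\quad\text{that is,}\quad N\Gamma+m\to\infty .$$
The rescaling law of ref. [1] therefore holds for the whole level process, for both symmetries, and exactly under this condition. For $\beta=2$, Eq. (21) gives the deviation:
$$\kappa_2=1-\frac{w^3(4-3w)}{m^2}+o(1),\qquad w=\frac m{m+(N-m)\Gamma}.\tag{25}$$
Here $w$ is the resonant fraction of the level density. For the parameters of Figs. 1 and 2 of ref. [1], this gives $\kappa_2\approx0.965$ and $0.995$.

For general resonances, the widths do not decide the matter. Take $E=0$, $g=i$, $\Gamma=1/N$, and $m\to\infty$ with $m=o(N)$. The preceding model then has $m$ poles near $-i\Gamma$ and obeys Wigner–Dyson statistics. Now write
$$(z+i\Gamma)^m(z+i-im\Gamma)=a(z)+ib(z)$$
with real polynomials $a,b$. By the Hermite–Biehler theorem, their zeros are real and interlace. Comparing leading coefficients gives $a/b=z-\sum_kV_k^2/(z-D_k)$ with real $V_k,D_k$. Couple resonances with energies $D_k$ and amplitudes $V_k$ to one basis vector of $H$.

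The corresponding block of $\mathbf H_{\rm eff}$ has characteristic polynomial $a+ib$. There are again $m$ poles at $-i\Gamma$, the local density is asymptotically the same, and $\Gamma/d\to\infty$. However, $\operatorname{Im}\mathbf H_{\rm eff}$ has rank one on this block, and so has $\operatorname{Im}\mathbf M$. Its trace there is asymptotic to $mN$, against $N-1$ on the complement. Hence $\|L\|\to1$, and Eq. (24) fails. Thus two systems can share their narrow poles and their local density while only one has Wigner–Dyson statistics.

In summary, the local spectrum of a Gaussian ensemble with arbitrary resonances is that of the Cauchy model (4), and Eq. (24) decides exactly when it has Wigner–Dyson form. The proofs concern a single Gaussian block and give no rate of convergence. Chains of many slices are not covered.

## References

1. B. Elattari, V. Kagalovsky and H. A. Weidenmüller, *Chaotic Scattering with Resonance Enhancement*, arXiv:cond-mat/9608097.
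2. M. P. van Albada, B. A. van Tiggelen, A. Lagendijk and A. Tip, Phys. Rev. Lett. **66**, 3132 (1991).
3. B. Elattari, V. Kagalovsky and H. A. Weidenmüller, Phys. Rev. B **57**, 11258 (1998); Phys. Rev. E **57**, 2733 (1998).
4. H. Kohler, H.-J. Sommers and S. Åberg, arXiv:0912.3174.
5. K. E. Bassler, P. J. Forrester and N. E. Frankel, arXiv:1005.3096.
6. I. E. Smolyarenko, F. M. Marchetti and B. D. Simons, arXiv:cond-mat/0201543; F. M. Marchetti, I. E. Smolyarenko and B. D. Simons, arXiv:cond-mat/0304691.
7. P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).
8. Y. V. Fyodorov, B. A. Khoruzhenko and A. Nock, J. Phys. A **46**, 262001 (2013).
9. J. O. Lee, K. Schnelli, B. Stetler and H.-T. Yau, Ann. Probab. **44**, 2349 (2016).
10. B. Landon, P. Sosoe and H.-T. Yau, Adv. Math. **346**, 1137 (2019), arXiv:1609.09011.
11. P. Bourgade and J. Huang, arXiv:2607.07617.
12. P. Bourgade, G. Cipolloni, J. Henheik, J. Huang and A. Knowles, arXiv:2612.28928.
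13. M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010).
14. Y. He, A. Knowles and R. Rosenthal, Probab. Theory Relat. Fields **171**, 203 (2018); P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. **390**, 1017 (2022).
15. M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015); J. Najnudel and B. Virág, ibid. **179**, 589 (2021).
16. A. Borodin and G. Olshanski, Commun. Math. Phys. **223**, 87 (2001).
17. P. Diaconis and S. N. Evans, Trans. Amer. Math. Soc. **353**, 2615 (2001).
18. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Ch. I.
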